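# A short proof of the bifurcation theorem for shallow Mach stems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coulombel and Williams, completing work of Majda and Rosales, determined when a steady planar shock bifurcates into Mach stems with shallow angle. We give a short, self-contained proof of their theorem. Both directions reduce to one scalar equation $K(w)=k$ for the tangential speed $w$, where $K$ is an explicit function that is decreasing by inspection. The range of $K$ gives the weak stability inequalities, and $K'<0$ gives the Mach stems. The proof also removes the smoothness hypothesis from the necessity part and gives local uniqueness.

## 1. Introduction

**Known results.** The linear stability theory of planar shocks goes back to D'yakov [D] and Kontorovich [Ko]; see also [M] and [BS, Chapter 15]. Majda and Rosales [MR] found that a weakly stable shock, at one particular tangential velocity, bifurcates into steady Mach stems. They did not give the existence proof. Coulombel and Williams [CW, Theorem 3.1] supplied it, and identified the critical velocity as a zero of the Lopatinskii determinant. Theirs is the only complete proof I know.

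Steady fronts with weak outgoing waves are also studied in the physics literature, for example by Kuznetsov [Ku]. The recent paper [CDY] treats a different question, the stability of a given Mach configuration with subsonic downstream flow.

**What is new.** We prove the whole of [CW, Theorem 3.1] under the same assumptions on the fluid. Three parts of the original argument become unnecessary.

1. *The nondegeneracy computation.* The longest step in [CW] evaluates a mixed second derivative of a composition of implicit functions at the critical velocity. We instead compute a first derivative in closed form for every tangential velocity (Lemma 2). Nondegeneracy then follows because a positive decreasing function divided by a positive increasing function is decreasing.
2. *The implicit construction of the weak shock.* In [CW] this uses averaged Jacobians, their kernels, and three applications of the implicit function theorem. We parametrize the Hugoniot curve by pressure. The angle and downstream velocity of the weak shock are then explicit, and the pressures match automatically.
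3. *The normal mode theorem.* The necessity proof in [CW] linearizes across all four waves and then quotes the classification of the zeros of the Lopatinskii determinant from [BS]. We pass to the limit in one scalar identity, the same one used for existence. No stability theorem is quoted.

Some ingredients are old. Matching pressure and flow direction is the classical three-shock method [CF]. Dividing the collinearity condition by the small angle and solving for the tangential velocity is taken from [CW]. The equation $K=k$ is an unsquared form of the classical dispersion relation. Lemma 3 is the standard description of weak shocks [CF, W], and we include its proof.

## 2. Statement

For plane vectors and angles, write
$$
\mathbf a\times\mathbf b=a_1b_2-a_2b_1,\qquad
\mathbf r_\theta=(\cos\theta,\sin\theta),\qquad
\mathbf n_\theta=(\sin\theta,-\cos\theta).
$$
Thus $\mathbf a\times\mathbf n_\theta=-\mathbf a\cdot\mathbf r_\theta$.

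### The fluid and its shocks

A state is $U=(\tau,\mathbf u,s)$, with specific volume $\tau$, velocity $\mathbf u=(u,v)$ and entropy $s$. The internal energy $e(\tau,s)$ is smooth on a convex open set and satisfies
$$
p=-e_\tau>0,\qquad T=e_s>0,\qquad e_{\tau\tau}>0,\qquad e_{\tau s}<0,\qquad e_{\tau\tau\tau}<0 .
$$
The sound speed $c>0$ and the Grüneisen coefficient $\Gamma>0$ are defined by
$$
dp=-\frac{c^2}{\tau^2}\,d\tau+\frac{\Gamma T}{\tau}\,ds. \tag{1}
$$
The steady Euler equations are $\partial_1f_1(U)+\partial_2f_2(U)=0$, where the flux in the direction $\mathbf n$ is
$$
n_1f_1+n_2f_2=\frac{\mathbf u\cdot\mathbf n}{\tau}\Big(1,\ \mathbf u,\ e+p\tau+\tfrac12|\mathbf u|^2\Big)+(0,\ p\,\mathbf n,\ 0).
$$

Consider a line with unit normal $\mathbf n$ pointing from a state $U_a$ (ahead) to a state $U_b$ (behind). When the mass flux $m$ is positive, continuity of the normal flux is equivalent to the usual Rankine–Hugoniot relations
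$$
\mathbf u_a\cdot\mathbf n=m\tau_a,\qquad \mathbf u_b=\mathbf u_a-\frac{p_b-p_a}{m}\,\mathbf n, \tag{2}
$$
$$
p_b-p_a=m^2(\tau_a-\tau_b),\qquad e_b-e_a=\tfrac12(p_a+p_b)(\tau_a-\tau_b). \tag{3}
$$
The discontinuity is a *shock* if it also satisfies Lax's inequalities
$$
c_a/\tau_a<m<c_b/\tau_b. \tag{4}
$$
Across a shock $\tau_a\ne\tau_b$. Otherwise (3) and $T>0$ would give $s_a=s_b$, contradicting (4).

### The planar shock

Fix a shock with normal $\mathbf n_0=(0,-1)$ and states
$$
\underline U_0=(\tau_0,-w,v_0,s_0)\quad(x_2>0),\qquad
\underline U_1=(\tau_1,-w,v_1,s_1)\quad(x_2<0).
$$
Its tangential velocity is $\bar u=-w$, with $w\ge0$ by the sign convention of [CW]. It remains a shock if $w$ alone is changed. When $w$ varies we write $\underline U_i(w)$. Scalars such as $\tau_0,p_1,c_1$ always refer to these two states. Set
$$
j=-\frac{v_0}{\tau_0}=-\frac{v_1}{\tau_1}>0,\qquad M=\frac{j\tau_1}{c_1}\in(0,1),\qquad \nu=\frac{\tau_0}{\tau_1}-1,
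$$
$$
k=2-M^2\Gamma_1\nu,\qquad w_*=\sqrt{c_1^2-v_1^2},\qquad \mathbf q=(-w,v_1).
$$
For $w\ge w_*$, put
$$
t=\sqrt{|\mathbf q|^2-c_1^2}=\sqrt{w^2-w_*^2}.
$$

We need the following definitions from [CW, §2]. The linearized Rankine–Hugoniot system, at frequency $(z,\eta)=(0,1)$ and front amplitude $\chi=1$, is
$$
df_2(\underline U_1)\,\dot U=f_1(\underline U_0)-f_1(\underline U_1). \tag{5}
$$
This is [CW, (2.10)], and [CW, (2.9)] is the same system after row operations. It has a unique solution $\dot U=(\dot\tau,\dot u,\dot v,\dot s)$, because the normal characteristic speeds $v_1$ and $v_1\pm c_1$ are nonzero.

For $w\ge w_*$, the stable subspace $E^s=E^s(0,1)\subset\mathbb C^4$ is the span of
$$
X_1=(0,-w,v_1,0),\qquad X_2=(\Gamma_1T_1\tau_1,0,0,c_1^2),\qquad
X_3=\big(\tau_1(v_1\omega-w),\,c_1^2,\,c_1^2\omega,\,0\big),
$$
where $\omega=-(v_1w+c_1t)/w_*^2$. By definition, the Lopatinskii determinant $\Delta(\bar u,0,1)$ vanishes exactly when $\dot U\in E^s$.

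The weak stability range, with its lower endpoint included, is
$$
\frac1{1+\Gamma_1}\le M^2\nu<\frac{1+M}{\Gamma_1}. \tag{6}
$$
When both inequalities are strict, the critical speed $V$ is characterized in [CW, (2.13)] by
$$
V>w_*,\qquad N(V)>0,\qquad N(V)^2=k^2M^2V^2(V^2-w_*^2), \tag{7}
$$
where $N(w)=(1-M^2)(w^2+v_0v_1)-kw^2$. At the lower endpoint of (6), $V$ denotes the limiting value $w_*$. Lemma 1 shows that $V$ is well defined.

### Mach stems

Take four rays from the origin, with polar angles $0<\Theta<\Phi<\Psi<2\pi$, and write $\Theta=\pi-\varepsilon$. Place constant states $U_0,U_2,U_3,U_1$ in the four sectors, in this order counterclockwise from the angle $0$. Let $\mathbf u_i$ be the velocity of $U_i$. This pattern is a *Mach stem* if the rays carry the following waves.

| Angle | Wave |
|---|---|
| $0$ | shock from $U_0$ to $U_1$, with normal $\mathbf n_0$ |
| $\pi-\varepsilon$ | shock from $U_0$ to $U_2$, with normal $\mathbf n_{-\varepsilon}$ |
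| $\Psi$ | shock from $U_1$ to $U_3$, with normal $\mathbf n_\Psi$ and $\mathbf u_1\cdot\mathbf r_\Psi\ge0$ |
| $\Phi$ | contact: $p(U_2)=p(U_3)$, and $\mathbf u_2,\mathbf u_3$ are positive multiples of $\mathbf r_\Phi$ |

The sign conditions in the last two rows are the causality conditions of [MR, CW]. Mach stems *bifurcate* from the planar shock if, as $\varepsilon\to0$,
$$
U_0\to\underline U_0,\qquad U_1,U_2,U_3\to\underline U_1, \tag{8}
$$
$$
\Phi\to\Phi_0\in(\pi,3\pi/2),\qquad \Psi\to\Psi_0\in(\Phi_0,2\pi). \tag{9}
$$

**Theorem.**

**(A)** *Suppose that a sequence of Mach stems with $\varepsilon\neq0$ and $\varepsilon\to0$ satisfies (8). Then $w\ge w_*$ and the solution of (5) lies in $E^s(0,1)$, that is, $\Delta(\bar u,0,1)=0$. Moreover, (6) holds and $\bar u=-V$.*

**(B)** *Suppose that both inequalities in (6) are strict and that $\bar u=-V$. Then there is a family of patterns, smooth in $\varepsilon\in[0,\varepsilon_0]$ and satisfying (8) and (9), whose members with $\varepsilon>0$ are Mach stems, and for which*
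$$
U_0(\varepsilon)=(\tau_0,u(\varepsilon),v_0,s_0).
$$
*For each small $\varepsilon>0$, this is the only Mach stem with $\Theta=\pi-\varepsilon$, with upstream state of this form, and with states in a fixed small neighbourhood of the limits in (8).*

Theorem 3.1 of [CW] consists of (A) for $C^1$ families satisfying (8) and (9), together with (B) without the uniqueness statement.

## 3. Three lemmas

### 3.1 The function $K$

For $w\ge w_*$ define
$$
K(w)=(1-M^2)\,\frac{w^2+v_0v_1}{w(w+Mt)}
=(1-M^2)\,\frac{1+v_0v_1/w^2}{1+M\sqrt{1-w_*^2/w^2}}. \tag{10}
$$

**Lemma 1.** *We have $K'<0$ on $(w_*,\infty)$. The equation $K(w)=k$ has a solution $w\ge w_*$ if and only if (6) holds. In that case $k>0$ and the only solution is $V$.*

*Proof.* In the last fraction of (10), the numerator is positive with negative derivative, since $v_0v_1>0$. The denominator is positive and increasing. Hence $K'<0$.

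Since $v_0v_1=(1+\nu)M^2c_1^2$ and $w_*^2=(1-M^2)c_1^2$, the end values are
$$
K(w_*)=1+M^2\nu,\qquad K(\infty)=1-M.
$$
So $K=k$ is solvable, and then uniquely, exactly when $1-M<k\le1+M^2\nu$. This is (6). The solution is $w_*$ exactly in the case of equality.

Finally, $K(w)=k$ can be written $N(w)=kMwt$. For $w>w_*$ the right side is positive, so squaring gives the equivalent conditions (7). ∎

### 3.2 Tilting the strong shock

The matrix $df_2(\underline U_1)$ is invertible. By the implicit function theorem, for $(\varepsilon,U_0)$ near $(0,\underline U_0)$ there is a unique state $S=S(\varepsilon,U_0)$ near $\underline U_1$ such that
$$
\sin\varepsilon\,\big(f_1(S)-f_1(U_0)\big)+\cos\varepsilon\,\big(f_2(S)-f_2(U_0)\big)=0, \tag{11}
$$
and $S$ is smooth. The jump from $U_0$ to $S$ has normal $\mathbf n_{-\varepsilon}$. It is a shock, because (4) is an open condition. Differentiating (11) gives
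$$
\partial_\varepsilon S(0,\underline U_0)=\dot U.
$$

For $w\ge w_*$, define a linear form on vectors $X=(X_\tau,X_{\mathbf u},X_s)$ by
$$
\ell(X)=\mathbf q\times X_{\mathbf u}-\frac{\tau_1t}{c_1}\,dp(X),
$$
where $dp$ is evaluated at $\underline U_1$. Put $\dot p=dp(\dot U)$ and $\alpha=1-\tau_1/\tau_0$. Note that $\alpha\ne0$.

**Lemma 2.** *For every $w\ge w_*$ we have $E^s=\ker\ell$, and*
$$
\dot p=\frac{j\alpha wk}{1-M^2},\qquad
\ell(\dot U)=\frac{\alpha\,w(w+Mt)}{1-M^2}\,\big(K(w)-k\big). \tag{12}
$$

*Proof.* The vectors $X_1,X_2$ are independent, and both $dp$ and $\ell$ vanish on them. Let $A=(c_1w+v_1t)/w_*^2$. This is positive, since $c_1>|v_1|$ and $w>t$. The definition of $\omega$ gives
$$
w-v_1\omega=c_1A,\qquad -w\omega-v_1=tA.
$$
Hence $dp(X_3)=c_1^3A/\tau_1\neq0$ and $\ell(X_3)=c_1^2tA-c_1^2tA=0$. So $X_1,X_2,X_3$ are independent and lie in the kernel of the nonzero form $\ell$. This proves $E^s=\ker\ell$.

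The shock from $\underline U_0$ to $S(\varepsilon,\underline U_0)$ has mass flux $m=(w\sin\varepsilon-v_0\cos\varepsilon)/\tau_0$. At $\varepsilon=0$ we therefore have $m=j$ and $(\tau_0-\tau_1)\dot m=\alpha w$. Differentiating the two relations (3), with $de=T\,ds-p\,d\tau$, gives
$$
\dot p+j^2\dot\tau=2j\alpha w,\qquad
T_1\dot s=\tfrac12(\tau_0-\tau_1)(\dot p+j^2\dot\tau)=(\tau_0-\tau_1)\,j\alpha w. \tag{13}
$$
Multiplying (1) by $M^2$ and inserting $\dot s$ gives
$$
M^2\dot p+j^2\dot\tau=M^2\Gamma_1\nu\,j\alpha w.
$$
Subtracting this from the first equation of (13) yields the formula for $\dot p$.

By (2), the velocity behind the tilted shock is $(-w,v_0)+\frac{p-p_0}{m}(\sin\varepsilon,\cos\varepsilon)$. Therefore
$$
\dot u=-\alpha v_0,\qquad \dot v=\dot p/j-\alpha w.
$$
Since $\tau_1/c_1=M/j$, we obtain
$$
\ell(\dot U)=-w\dot v-v_1\dot u-\frac{Mt}{j}\,\dot p
=\alpha\Big(w^2+v_0v_1-\frac{k\,w(w+Mt)}{1-M^2}\Big). \tag{14}
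$$
This is the second formula in (12). ∎

### 3.3 Weak shocks

**Lemma 3.** *Take $(\tau_a,s_a)=(\tau_1,s_1)$. The nearby solutions $(\tau_b,s_b)$ of the second relation in (3) form a smooth curve $(\hat\tau(p),\hat s(p))$, parametrized by their pressure $p$, and $\hat s(p)=s_1+O((p-p_1)^3)$. The mass flux*
$$
\hat m(p)=\Big(\frac{p-p_1}{\tau_1-\hat\tau(p)}\Big)^{1/2}
$$
*extends smoothly across $p_1$, with $\hat m(p_1)=c_1/\tau_1$. It satisfies (4) when $p-p_1$ is small and positive.*

*Proof.* Use $(p,s)$ as local coordinates and put $\delta=p-p_1$. The enthalpy $h=e+p\tau$ satisfies $dh=\tau\,dp+T\,ds$, and the relation to be solved is
$$
H(p,s):=h-h_1-\tfrac12(\tau+\tau_1)\,\delta=0.
$$
Since $H_s(p_1,s_1)=T_1>0$, it defines a smooth function $\hat s(p)$. Now $H(p,s_1)$ is the error of the trapezoid rule for $\int_{p_1}^p\tau(p',s_1)\,dp'$, so it is $O(\delta^3)$. Hence $\hat s-s_1=O(\delta^3)$.

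In these coordinates $\partial_p\tau=-\tau^2/c^2$, and $\kappa:=\partial_p^2\tau(p_1,s_1)=-e_{\tau\tau\tau}/e_{\tau\tau}^3>0$. The quotient $\hat m^{-2}=(\tau_1-\hat\tau)/\delta$ is smooth. With $\hat c$ the sound speed on the curve, Taylor's formula gives
$$
\frac1{\hat m^2}=\frac{\tau_1^2}{c_1^2}-\frac{\kappa\delta}2+O(\delta^2),\qquad
\frac{\hat\tau^2}{\hat c^2}=\frac{\tau_1^2}{c_1^2}-\kappa\delta+O(\delta^2).
$$
The remaining assertions follow. ∎

## 4. Proof of the theorem

### The collinearity identity

For $g=\mathbf u$ or $g=p$, define the smooth function
$$
D_g(\varepsilon,U_0)=\int_0^1\big(\partial_\varepsilon(g\circ S)\big)(\theta\varepsilon,U_0)\,d\theta .
$$
Then $g(S(\varepsilon,U_0))-g(S(0,U_0))=\varepsilon D_g$. At $(0,\underline U_0)$ we have $D_{\mathbf u}=(\dot u,\dot v)$ and $D_p=\dot p$.

Suppose that $U_1=S(0,U_0)$, $U_2=S(\varepsilon,U_0)$ and $p(U_3)=p(U_2)$. Suppose also that the jump from $U_1$ to $U_3$ satisfies (2), with normal $\mathbf n_\Psi$ and mass flux $\mu$. Then
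$$
\mathbf u_2-\mathbf u_3=(\mathbf u_2-\mathbf u_1)+(\mathbf u_1-\mathbf u_3)
=\varepsilon\Big(D_{\mathbf u}+\frac{D_p}{\mu}\,\mathbf n_\Psi\Big).
$$
Taking the cross product with $\mathbf u_2$ gives the exact identity
$$
\mathbf u_3\times\mathbf u_2=\varepsilon\,G,\qquad
G:=\mathbf u_2\times D_{\mathbf u}-\frac{\mathbf u_2\cdot\mathbf r_\Psi}{\mu}\,D_p. \tag{15}
$$

### Proof of (A)

By (8) and the uniqueness of $S$, identity (15) applies far enough along the sequence. The contact condition and $\varepsilon\ne0$ give $G=0$.

Both $U_1$ and $U_3$ tend to $\underline U_1$, so Lax's inequalities (4) force $\mu\to c_1/\tau_1$. By (2), $\mathbf u_1\cdot\mathbf n_\Psi\to c_1$. Since $\mathbf u_1\to\mathbf q$, this implies $|\mathbf q|\ge c_1$, that is, $w\ge w_*$. By causality,
$$
\mathbf u_1\cdot\mathbf r_\Psi=\sqrt{|\mathbf u_1|^2-(\mathbf u_1\cdot\mathbf n_\Psi)^2}\ \longrightarrow\ t.
$$
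As $\mathbf u_2-\mathbf u_1\to0$, also $\mathbf u_2\cdot\mathbf r_\Psi\to t$. Hence $G\to\ell(\dot U)$, and so $\ell(\dot U)=0$.

Lemma 2 now gives $\dot U\in E^s$ and $K(w)=k$. Lemma 1 gives (6) and $w=V$. ∎

### Proof of (B)

*Construction.* Here $V>w_*$. Take $(\varepsilon,w)$ near $(0,V)$, and let $\varphi\in(\pi,3\pi/2)$ be the polar angle of $\mathbf q=(-w,v_1)$. Define successively
$$
\begin{gathered}
U_0=\underline U_0(w),\qquad U_1=S(0,U_0)=\underline U_1(w),\qquad U_2=S(\varepsilon,U_0),\\[2pt]
P=p(U_2),\qquad \mu=\hat m(P),\qquad \Psi=\varphi+\arcsin\frac{\mu\tau_1}{|\mathbf q|},\\[2pt]
U_3=\Big(\hat\tau(P),\ \ \mathbf q-\frac{P-p_1}{\mu}\,\mathbf n_\Psi,\ \ \hat s(P)\Big).
\end{gathered} \tag{16}
$$
All of these are smooth in $(\varepsilon,w)$, because $\mu\tau_1=c_1<|\mathbf q|$ at $\varepsilon=0$. The choice of $\Psi$ gives
$$
\mathbf q\cdot\mathbf n_\Psi=\mu\tau_1,\qquad
\mathbf q\cdot\mathbf r_\Psi=\sqrt{|\mathbf q|^2-\mu^2\tau_1^2}>0. \tag{17}
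$$
So the jump from $U_1$ to $U_3$ satisfies (2), (3) and causality, and $p(U_3)=p(U_2)$.

Thus (15) applies, with $G=G(\varepsilon,w)$ smooth. At $\varepsilon=0$ we have $\mathbf u_2=\mathbf q$, $\mu=c_1/\tau_1$ and $\mathbf q\cdot\mathbf r_\Psi=t$. By Lemma 2, for every $w$ near $V$,
$$
G(0,w)=\ell(\dot U)=\frac{\alpha\,w(w+Mt)}{1-M^2}\,\big(K(w)-k\big).
$$
By Lemma 1, this function has a simple zero at $w=V$. The implicit function theorem gives a smooth, locally unique $w(\varepsilon)$ with $w(0)=V$ and $G(\varepsilon,w(\varepsilon))=0$. We take $w=w(\varepsilon)$ in (16). Then (8) holds, and $U_0$ has the required form with $u(\varepsilon)=-w(\varepsilon)$.

*The shocks.* The two strong jumps are shocks by §3.2. Under (6) we have $\alpha>0$ and $k>0$, so $\dot p>0$ by (12). Hence $P-p_1=\varepsilon D_p>0$ for small $\varepsilon>0$. By Lemma 3, the jump from $U_1$ to $U_3$ is then a shock.

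*The contact.* By (15), $\mathbf u_2$ and $\mathbf u_3$ are parallel. Both are close to $(-V,v_1)$, so they are positive multiples of one vector $\mathbf r_\Phi$, with $\Phi$ smooth in $\varepsilon$. The pressures agree by construction. The jump is nontrivial: $s(U_2)-s(U_3)=\varepsilon\dot s+O(\varepsilon^2)$ by Lemma 3, and $\dot s>0$ by (13).

*The angles.* At $\varepsilon=0$,
$$
\Phi_0=\varphi\in(\pi,3\pi/2),\qquad
\Psi_0-\Phi_0=\arcsin\frac{c_1}{|\mathbf q|}\in(0,\pi/2).
$$
This proves (9), and shows that the rays are correctly ordered for small $\varepsilon$. So the pattern is a Mach stem for small $\varepsilon>0$.

*Uniqueness.* Consider any nearby Mach stem with $U_0=\underline U_0(w)$. Its states $U_1$ and $U_2$ are given by $S$. Equality of the pressures and Lemma 3 determine $\tau(U_3)$ and $s(U_3)$. Since $\tau(U_3)\ne\tau_1$, relation (3) gives $\mu=\hat m(P)$. Then (2) and causality give (17), which determines $\Psi$, and (2) determines $\mathbf u_3$. So the Mach stem has the form (16). Its contact condition gives $G(\varepsilon,w)=0$, and therefore $w=w(\varepsilon)$. ∎

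## 5. Two remarks

Neither remark is used above.

**The zeros of $\Delta(\bar u,0,1)$.** For $0\le w<w_*$, the space $E^s(0,1)$ is given by the same formulas, with $t$ one of the two imaginary square roots of $w^2-w_*^2$. Then $A\neq0$, so $E^s=\ker\ell$ and (14) still hold. The imaginary part of (14) vanishes only if $kw=0$, and in that case $\ell(\dot U)=\alpha(w^2+v_0v_1)\ne0$. Combined with Lemmas 1 and 2, this shows that for all $\bar u\le0$,
$$
\Delta(\bar u,0,1)=0\iff \text{(6) holds and }\bar u=-V.
$$

**The formula of Majda and Rosales.** Their critical speed, as recalled in [CW, (2.15)–(2.16)], simplifies to $c_\star=c_1(1-My)/\sqrt{1-y^2}$, where $y\in(M,1)$ is the root of
$$
Q(y)=y^2+M\Gamma_1y-1-\Gamma_1+\frac{1-M^2}{M^2\nu}.
$$
At $w=c_\star$ we have $t=c_1(y-M)/\sqrt{1-y^2}$. Substitution in (10) gives
$$
K(c_\star)-k=-\frac{M^2\nu}{1-My}\,Q(y)=0.
$$
Thus $c_\star=V$ by Lemma 1, which also recovers [CW, Proposition 2.2].
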